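# Counting the dark soliton states of cigar-shaped Bose-Einstein condensates in multi-well potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the stationary dark soliton states of a cigar-shaped condensate in a slowly varying trap with several wells. The nonlinearities covered include the cubic one and the non-cubic one of the dimensionality crossover. Each well has an explicit capacity of order $1/\epsilon$, where $\epsilon$ is the small ratio of healing length to trap size. We prove that every distribution of solitons that stays below these capacities, with at most one soliton on each barrier, is realized by exactly one state. While the total number of solitons is below the smallest capacity, no other states exist. A double well therefore has exactly $2n+1$ states with $n$ nodes, uniformly up to macroscopic $n$. For fixed $n$, we prove that each barrier soliton gives exactly one imaginary mode, and each well soliton one anomalous mode or complex quartet.

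## I. Introduction

An elongated atomic Bose-Einstein condensate at low temperature obeys a one-dimensional equation of Gross-Pitaevskii type. Its nonlinearity is cubic at low density and non-cubic in the crossover to three dimensions [1]. The real excited states of this equation are chains of dark solitons. Dark solitons have been produced in this regime by merging condensates prepared in a double well [2].

In a double well, the number of nodes does not identify a state. States without a linear counterpart were described in Ref. [3] and computed in Ref. [4], and the instability of a soliton on a barrier was analyzed in Refs. [5]. Middelkamp *et al.* [6] followed numerically the branches with up to three nodes in the non-cubic model and computed their Bogoliubov-de Gennes (BdG) spectra. They inferred that a soliton on the barrier yields an imaginary frequency, and that imaginary and anomalous modes together are as numerous as the nodes. Whether the list of branches is complete, and what happens with more solitons, was left open.

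Excited states in a harmonic trap were studied analytically in Ref. [7]. The closest rigorous results concern the inhomogeneous Allen-Cahn equation on a bounded interval. For a fixed number of layers, Nakashima [8] determined their possible locations and Morse indices, and Nakashima and Tanaka [9] constructed clusters. Felmer, Martínez and Tanaka [10] constructed clusters of $O(1/\epsilon)$ layers and described them by an adiabatic invariant. To our knowledge, uniqueness and nondegeneracy have not been established for such macroscopic clusters. These works also do not address the condensate edges or the BdG problem.

Here we obtain an exact count. We prove uniqueness and nondegeneracy up to the sharp capacity of each well, without assuming that the wells are convex, and we exclude nodes near the edges. We then prove the spectral rule of Ref. [6] for any fixed number of solitons. All results hold for sufficiently small $\epsilon$, with the chemical potential above the barriers.

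Section II sets up the model and states the results. Section III classifies the states, Sec. IV treats their BdG spectra, and Sec. V concludes.

## II. Model and theoretical framework

### A. The mean-field model and the BdG problem

We consider
$$i\partial_t\psi=-\partial_z^2\psi+V(x)\psi+f(|\psi|^2)\psi,\qquad x=\epsilon z, \tag{1}$$
where $f$ is smooth on $[0,\infty)$ and
$$f(0)=0,\qquad f'>0,\qquad (\rho f'(\rho))'\ge0 . \tag{2}$$
The potential is smooth and tends to $+\infty$. The chemical potential $\mu$ is fixed. We assume $V<\mu$ on $(x_-,x_+)$, $V>\mu$ outside $[x_-,x_+]$, and $V'(x_\pm)\neq0$. Inside, $V$ has only nondegenerate critical points, namely minima $a_1<\dots<a_M$ and maxima $b_1<\dots<b_{M-1}$, with $M\ge2$. We put $b_0=x_-$ and $b_M=x_+$.

After rescaling $z$ by $\sqrt2$ and shifting $\mu$, the model of Ref. [6] has $f=\sqrt{1+4\rho}-1$ and $V=x^2/4+V_0\cos^2(\varkappa x)$. There $\epsilon$ is the ratio of the axial to the transverse trap frequency.

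A *state* is a real, nonzero, decaying stationary solution with chemical potential $\mu$, identified with its negative. Its $n$ nodes are simple and lie in $x_-<x<x_+$. The BdG problem is
$$L_+u=\omega v,\quad L_-v=\omega u,\qquad L_-=-\partial_z^2+V-\mu+f(\psi^2),\quad L_+=L_-+2\psi^2f'(\psi^2).$$
Let $X$ consist of the functions in the form domain that are orthogonal to $\psi$, and set
$$A(u)=\langle L_+u,u\rangle,\qquad B(u)=\langle L_-^{-1}u,u\rangle .$$
The nonzero modes solve $A(u,\cdot)=\omega^2B(u,\cdot)$ on $X$. By Sturm's theorem, $B$ has $n$ negative squares.

We use the following index theorem, a consequence of Pontryagin's invariant subspace theorem [11]. Define three counts, with multiplicity:

- $N_c$ is the number of eigenvalues $\omega^2$ in the upper half-plane (complex quartets).
- $N_a$ is the number of negative squares of $B$ on the root spaces with $\omega^2>0$ (anomalous modes).
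- $N_-$ and $N_+$ are the numbers of negative and positive squares of $B$ on the root spaces with $\omega^2<0$ (imaginary pairs).

If $A$ is nondegenerate on $X$, with $\operatorname{ind}A$ negative squares, then
$$N_a+N_c+N_-=n,\qquad N_a+N_c+N_+=\operatorname{ind}A . \tag{3}$$

### B. Dark soliton states

Let $\psi_0>0$ be the ground state and $\rho=\psi_0^2$. Sub- and supersolutions give $\rho\to\bar\rho=f^{-1}(\mu-V)$ locally uniformly in $(x_-,x_+)$. Each $x$-derivative of $\psi_0$ solves $-\epsilon^2\phi_{xx}+P\phi=S$, where $P\to2\bar\rho f'(\bar\rho)>0$ and $S$ involves lower derivatives only. The maximum principle bounds these derivatives inductively, so the convergence holds with all derivatives.

By the *bulk* we mean a fixed compact subinterval of $(x_-,x_+)$ whose interior contains all the intervals chosen below. In the bulk, $\rho$ has the same monotonicity pattern as $\bar\rho$. Beyond $x_\pm$, $\psi_0$ is convex and hence monotone. In the two *edge zones* between, the maximum principle for $L_+\psi_0'=-\epsilon V'\psi_0$, with $L_+$ taken at $\psi_0$, shows that $\psi_0$ is monotone too. The same equation and Harnack's inequality on unit intervals give
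$$|\partial_z\rho|\ge c\epsilon\rho,\qquad \rho\ge e^{-o(1/\epsilon)} \tag{4}$$
in these zones. Throughout, $c,C,\kappa$ are positive constants independent of $\epsilon$.

As in Refs. [7,12], we factor out the ground state. With $r=\psi/\psi_0$, $ds=dz/\rho$, and a dot for $d/ds$, the stationary equation becomes
$$\ddot r+g(\rho,r)=0,\qquad g=\rho^2\,[f(\rho)-f(\rho r^2)]\,r . \tag{5}$$
Lengths will be measured in $s$, while "fixed intervals" are fixed in $x$. Define
$$G=\int_r^1g\,dr',\qquad E=G-\tfrac12\dot r^2,\qquad\text{so that}\qquad \dot E=\dot\rho\,G_\rho . \tag{6}$$
Condition (2) gives $\rho g_\rho\ge2g$ for $0\le r\le1$, and so $\rho G_\rho\ge2G>0$ for $|r|<1$. Thus $E$ increases and decreases together with $\rho$. In the bulk, $|g|\asymp|r|(1-r^2)$, $|g_\rho|\le C|g|$, and $G\asymp G_\rho\asymp(1-r^2)^2$.

The nodes $s_1<\dots<s_n$ divide the line into *cells*. Since $g/r$ decreases with $|r|$, a cell carries at most one positive solution that vanishes at its finite ends and has $\psi$ decaying at infinite ends [13]. This solution is concave and smaller than one. In a finite cell, $|r|$ has a single *crest* $s_{i+1/2}$, where $E>0$. In the outer cells $|r|$ grows monotonically outward, and $E(\pm\infty)=0$. We set $s_{1/2}=-\infty$, $s_{n+1/2}=\infty$, and call $\Lambda_i=(s_{i-1/2},s_{i+1/2})$ the $i$th *lap*.

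Following Nehari's method [14], we also use *glued profiles*. Here the nodes are prescribed arbitrarily and the cell solutions are taken with alternating signs. A cell with no positive solution is called *trivial*, and we put $r=0$ on it.

**Lemma 1.** Let $s\in\Lambda_i$ be a bulk point of a nontrivial cell, and let $d$ be the length of the part of the bulk between $s_i$ and $s$. Then $1-|r(s)|+|\dot r(s)|\le Ce^{-\kappa d}$.

*Proof.* By Sturm comparison, $|r|\le1/2$ can hold only over a bounded length of the bulk. Beyond it, $q=1-|r|$ decreases away from $s_i$ and obeys $\ddot q\ge\kappa^2q$. Comparison with a hyperbolic cosine bounds $q$, and convexity bounds $\dot q$. ∎

In particular, $E$ is exponentially small in $1/\epsilon$ at the middle of any fixed node-free bulk interval. Conversely, nodes of a solution are at least a distance $c$ apart in the bulk, and $G_\rho\ge c$ near each. Where $|\bar\rho'|\ge c$, each node therefore changes $E$ by an amount comparable to $\epsilon$.

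### C. Capacities and main results

For frozen $\rho$, the periodic solutions of Eq. (5) have action $I(E,\rho)=\int\sqrt{2(G-E)}\,dr$, integrated between the turning points. With $T$ the distance between nodes,
$$I_E=-T,\qquad I_\rho=\int_0^TG_\rho\,ds>0 .$$
We regard $T$ as a function of $(I,\rho)$. Then $T_I>0$, because $\partial_r(g/r)<0$ for $r>0$. The half-period $T$ is finite at $I=0$ and diverges at the separatrix action $I_*(\rho)=I(E{=}0,\rho)$, which increases with $\rho$.

Let $\varrho_j^*=\max\{\bar\rho(b_{j-1}),\bar\rho(b_j)\}$. For $\varrho\ge\varrho_j^*$, let $D_j(\varrho)$ be the component of $\{\bar\rho>\varrho\}$ containing $a_j$. Define
$$\mathcal N_j(\varrho)=\int_{D_j(\varrho)}\frac{dx}{\bar\rho\;T(I_*(\varrho),\bar\rho)},\qquad \mathcal C_j=\mathcal N_j(\varrho_j^*). \tag{7}$$
The function $\mathcal N_j$ is continuous and decreasing. We call $\mathcal C_j/\epsilon$ the *capacity* of well $j$.

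Fix a small $\eta>0$. Choose $W_j=\overline{D_j(\varrho_j)}$, with $\varrho_j>\varrho^*_j$ and $\mathcal N_j(\varrho_j)>\mathcal C_j-\eta/2$. Choose closed intervals $U_j$ centered at the barriers $b_j$ and disjoint from all the $W_i$. A state has the *pattern* $(k_1,\sigma_1,k_2,\dots,k_M)$ if it has $k_j\ge0$ nodes in $W_j$, $\sigma_j\in\{0,1\}$ nodes in $U_j$, and no others. We write $k=\sum k_j$ and $\sigma=\sum\sigma_j$.

**Theorem 1.** For all sufficiently small $\epsilon$ the following hold.

(i) Every pattern with $\epsilon k_j\le\mathcal C_j-\eta$ for all $j$ belongs to exactly one state. For this state, $L_+$ has no kernel and exactly $k$ negative eigenvalues, and there are at least $\sigma$ imaginary pairs.

(ii) Every state with $\epsilon n\le\min_j\mathcal C_j-\eta$ has such a pattern. For all these $n$, the number of $n$-node states is therefore the coefficient of $\xi^n$ in
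$$\frac{(1+\xi)^{M-1}}{(1-\xi)^M}.$$
It equals $2n+1$ for a double well and $2n^2+2n+1$ for a triple well.

(iii) The capacities are sharp. Fix a compact interval $W\subset(b_{j-1},b_j)$ around $a_j$, and two intervals adjoining it on either side. If a state has no nodes in the latter two, it has at most $(\mathcal C_j+\eta)/\epsilon$ nodes in $W$.

Let $R(s)$ be the odd increasing kink of the frozen equation, and define the Hadamard finite part
$$\mathcal M=-\mathrm{f.p.}\!\int_{\mathbb R}\frac{(1-R^2)^2}{R^2}\,ds .$$
It is shown to be positive in Sec. IV.B.

**Theorem 2.** Fix $n$. For sufficiently small $\epsilon$, every $n$-node state has exactly $\sigma$ imaginary pairs, and $N_a+N_c=k$. The pair belonging to an occupied barrier $b_j$ is $\omega=\pm i\epsilon\,(\Gamma_j+o(1))$, where
$$\Gamma_j^2=\frac{4|V''(b_j)|\int G_\rho(\rho,R)\,ds}{\rho^2f'(\rho)\,\mathcal M},\qquad\rho=\bar\rho(b_j). \tag{8}$$

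The constant in Eq. (8) agrees with the formal effective-mass theory of Refs. [15], and $\Gamma_j^2=|V''(b_j)|$ in the cubic case. The new content of Theorem 2 is the exact count for multi-soliton states.

## III. Classification of dark soliton states

### A. Soliton trains

The next lemma is an adiabatic description of the type used in Ref. [10].

**Lemma 2.** Let $\epsilon\to0$, and consider glued profiles that solve Eq. (5) on a fixed bulk interval. Along a subsequence, $E$ converges there uniformly to a function $\bar E(x)\ge0$ with these properties.

(a) The action $\bar I=I(\bar E,\bar\rho)$ is constant on each component of $\{\bar E>0\}$. The number of nodes in a subinterval, multiplied by $\epsilon$, tends to $\int dx/(\bar\rho T)$, with $1/T=0$ where $\bar E=0$.

(b) If $\bar\rho'(x_1)>0$ and $E\ge e^{-o(1/\epsilon)}$ at points tending to $x_1$, then $\bar E>0$ immediately to the right of $x_1$. The mirror statement also holds.

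*Proof.* By Eq. (6), $E$ is uniformly Lipschitz in $x$. A negative limit would keep $|\dot r|\ge c$ over an unbounded length, which is impossible.

Where $\bar E>0$, each cell approaches half a frozen orbit and has length $T+o(1)$. Across it, $I$ changes by $\dot\rho\int_0^T(I_\rho-TG_\rho)\,ds+o(\epsilon)=o(\epsilon)$. Where $\bar E=0$, the cell lengths diverge. This proves (a).

For (b), suppose $\bar E(x_2)=0$ at some $x_2>x_1$ on the same slope, and let $m$ be the number of nodes in between. After the $i$th node, $E\ge ci\epsilon$, so $m\epsilon\to0$. By Lemma 1, the gap following that node has length at most $C\ln[C/(i\epsilon)]$. The initial gap has length $o(1/\epsilon)$. Summing,
$$x_2-x_1\le o(1)+Cm\epsilon\ln\frac{C}{m\epsilon}\to0,$$
a contradiction. ∎

We draw two consequences.

**(T1)** *If the profile solves Eq. (5) in $W_j$ and $E\ge e^{-o(1/\epsilon)}$ at an endpoint, then $W_j$ contains more than $(\mathcal C_j-\eta)/\epsilon$ nodes.*

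Indeed, a component of $\{\bar E>0\}$ starts there with $\bar I\le I_*(\varrho_j)$. It covers $D_j(\varrho_j)$, because $I_*(\bar\rho)>I_*(\varrho_j)$ on that interval. Since $T_I>0$, the number of nodes is at least $(\mathcal N_j(\varrho_j)-o(1))/\epsilon$.

**(T2)** *Let $W$ be flanked by node-free intervals, as in Theorem 1(iii). Along a subsequence, either all nodes in $W$ tend to $a_j$, or the first and last tend to the ends of some $D_j(\varrho)\subset W$ on which $\bar I=I_*(\varrho)$.*

To see this, suppose that the first node tends to $x_L<a_j$. Then $\bar E(x_L)=0$, and $E\ge c\epsilon$ just after that node. By Lemma 2, a train with $\bar I=I_*(\bar\rho(x_L))$ starts at $x_L$. It must end before the right flank, at the point where $\bar\rho$ returns to $\bar\rho(x_L)$. The limit $x_R$ of the last node lies at or beyond this point, so $\bar\rho(x_R)\le\bar\rho(x_L)$. The mirror argument gives the opposite inequality.

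In the two cases of (T2), $\epsilon$ times the number of nodes tends to $0$ or to $\mathcal N_j(\varrho)\le\mathcal C_j$. This proves Theorem 1(iii).

### B. Location of the nodes

Consider states with $\epsilon n\le\min_j\mathcal C_j-\eta$. By (T1), there is $c>0$ such that
$$E\le e^{-c/\epsilon}\quad\text{at both ends of every }W_j. \tag{9}$$
Otherwise a sequence of states would have too many nodes. We exclude three possibilities.

*A node to the left of $W_1$.* Here $E$ increases from $E(-\infty)=0$. By Harnack's inequality, $|r|\le1/2$ on a $z$-interval of fixed length next to the node, and there $G_\rho\ge c\rho^2$. By Eq. (4), the node raises $E$ by at least $c\epsilon\rho^3\ge e^{-o(1/\epsilon)}$. This contradicts Eq. (9). The right of $W_M$ is treated in the same way.

*Two nodes between $W_j$ and $W_{j+1}$.* The crest between consecutive nodes has $E>0$. Suppose it lies to the right of the minimum of $\rho$, the other case being symmetric. Since this minimum is nondegenerate, the next node raises $E$ by at least $c\epsilon^2$. Then $E$ keeps increasing up to $W_{j+1}$, again contradicting Eq. (9).

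*A single such node outside $U_j$.* Suppose it lies to the right. Then $E$ is exponentially small in the middle of the right half of $U_j$, and afterwards increases by at least $c\epsilon$. This too contradicts Eq. (9).

Every state under consideration therefore has a pattern. Theorem 1(ii) will follow from part (i).

### C. The Morse index

Writing $u=\psi_0w$, we have
$$\langle L_+u,u\rangle=Q(w)=\int(\dot w^2-g_rw^2)\,ds .$$
If $y$ vanishes at all nodes, then
$$Q(y)=\int\Big[r^2\Big(\frac{d}{ds}\frac yr\Big)^2+2\rho^3r^2f'(\rho r^2)\,y^2\Big]ds>0 . \tag{10}$$

For a state with a pattern, on any cell where $|r|$ exceeds $3/4$, this form controls the $H^1$ norm of $y$ in the bulk. Indeed, its second term controls $y^2$ where $|r|\ge1/2$. Near a node, monotonicity of $|r|$ gives
$$|y(s)|\le|y(s')|+\Big|\int_s^{s'}\Big|r\,\frac{d}{ds}\frac yr\Big|\,\Big|$$
for $s'$ farther along the half-lap, and we average over $s'$. Finally, $\int\dot y^2=Q+\int g_ry^2$, and $g_r\le0$ outside the bulk, where $|r|$ is close to one.

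**Lemma 3.** For small $\epsilon$, every state with a pattern has $\ker L_+=\{0\}$ and exactly $k$ negative eigenvalues of $L_+$.

It suffices to argue along subsequences. We show that $Q$ is positive on the functions vanishing at the $k$ well nodes, and negative on a $k$-dimensional space.

*Test functions.* Derivatives of the solution restricted to laps are classical test functions (cf. Ref. [8]). Let $\ell=\ln(1/\epsilon)$. Put $w_i=\chi\dot r$ on $\Lambda_i$ and $w_i=0$ elsewhere, where the cutoff $\chi$ equals one for $|s-s_i|\le\ell^2$ and vanishes for $|s-s_i|\ge2\ell^2$. By Lemma 1, cutoff errors are smaller than any power of $\epsilon$, and we omit them. Differentiating Eq. (5) gives
$$Q(w_i,y)=\int_{\Lambda_i}\chi\,\dot\rho\,g_\rho\,y\,ds+[\chi\ddot r\,y]_{\partial\Lambda_i}. \tag{11}$$

Write $\rho=\rho_i$, $\dot\rho=\epsilon p_i$ and $\ddot\rho=\epsilon^2q_i$ at $s_i$. Then
$$Q(w_i)=\epsilon^2\big[q_iK_i+O(p_i^2+\epsilon)\big],\qquad K_i=\int(s-s_i)\,g_\rho(\rho_i,r)\,w_i\,ds=O(1). \tag{12}$$
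To obtain this, take $y=w_i$ in Eq. (11), expand $\dot\rho$ about $s_i$, and replace $\rho$ by $\rho_i$ in $g_\rho$. By Lemma 1, the error is $O(\epsilon^2p_i^2+\epsilon^3)$. The term linear in $p_i$ is $\epsilon p_i$ times the difference of $G_\rho(\rho_i,r)$ between the ends of the truncated lap. Since $|g_\rho|\le C|g|$, this difference is bounded by $C$ times that of $G(\rho_i,r)$. The latter is $O(\epsilon|p_i|+\epsilon^2)$, because $\int g\dot r\,ds=0$ over a lap. This proves Eq. (12).

If $E\to0$ at the node, then $r\to\pm R$ locally and $K_i\to\int G_\rho(\rho,R)\,ds>0$.

*Barrier nodes.* On both sides of such a node, $E$ becomes exponentially small. Integrating Eq. (6) across it gives $p_i=O(\epsilon)$. The node therefore tends to $b_j$, with $q_i\to\bar\rho^2\bar\rho''(b_j)>0$, and $Q(w_i)\ge c\epsilon^2$.

The adjacent cells have length at least $c/\epsilon$, so $\ddot r$ is exponentially small at their crests. Equation (11) then gives $|Q(w_i,y)|\le C\epsilon^2Q(y)^{1/2}$ for $y$ vanishing at all nodes. A function vanishing at the well nodes has the form $\sum\alpha_iw_i+y$, with the sum over barrier nodes. On it, $Q$ is at least
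$$c\epsilon^2|\alpha|^2-C\epsilon^2|\alpha|\,Q(y)^{1/2}+Q(y),$$
which is positive definite.

*Short trains.* Suppose all nodes of $W_j$ tend to $a_j$. Then $p_i\to0$, $E\to0$ and $q_i\le-c$, uniformly in $i$. By Eq. (12), $Q(w_i)\le-c\epsilon^2$. Since the $w_i$ have disjoint supports, they span a negative space of dimension $k_j$.

*Long trains.* In the other case of (T2), an individual $Q(w_i)$ need not be negative, and the solitons must be treated collectively. Number the nodes of $W_j$ from $1$ to $k_j$. Fix a small $\gamma>0$, and put $m=\lceil\gamma/\epsilon\rceil$ and $m'=k_j+1-m$. For $y\in\mathbb R^{k_j}$ we construct $w$, linear in $y$, with $w(s_i)=y_i\dot r(s_i)$. The construction is different in the two ends and in the middle.

**The ends.** For small $\gamma$, the first $m$ nodes lie near the left end of $D_j(\varrho)$, where $\dot\rho\ge c\epsilon$. Thus $E_i:=E(s_{i+1/2})\asymp i\epsilon$ for $i\le m$, with constants independent of $\gamma$.

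Let $\phi_i$ be a tent function of height one and small fixed width, centered at $s_{i+1/2}$. At that crest $|\ddot r|\asymp\sqrt{E_i}$, and $|g_\rho|\le C|\ddot r(s_{i+1/2})|$ on the support of $\phi_i$. By Eq. (11),
$$Z_i:=Q(y_iw_i+y_{i+1}w_{i+1},\phi_i)=\ddot r(s_{i+1/2})\big[y_i-y_{i+1}+O(\epsilon)(|y_i|+|y_{i+1}|)\big].$$
Choose a constant $C_0>0$ with $Q(\phi_i)\le C_0$. For $s\le s_m$, set
$$w=\sum_{i\le m}y_iw_i-C_0^{-1}\sum_{i<m}Z_i\phi_i .$$
The tents lower $Q$ by at least $\sum Z_i^2/C_0$. Each full lap contributes $O(\epsilon^2)y_i^2$, by Eq. (12). The half-lap ending at $s_m$ contributes $y_m^2$ times
$$\int\dot\rho\,g_\rho\dot r\,ds=-\dot\rho\,G^0_\rho+O(\epsilon\gamma),\qquad G_\rho^0:=G_\rho(\rho,0).$$

With $\Delta_i=y_{i+1}-y_i$, the Cauchy-Schwarz inequality gives
$$\sum_{i\le m}y_i^2\le2my_m^2+2m\sum_{i<m}i\Delta_i^2 .$$
For small $\gamma$, the $O(\epsilon^2)$ terms can therefore be absorbed:
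$$Q_{\rm left}\le(-\dot\rho\,G_\rho^0+C\epsilon\gamma)\,y_m^2-c\sum_{i<m}E_i\Delta_i^2 . \tag{13}$$
The right end is treated symmetrically.

**The middle.** On each cell between $s_m$ and $s_{m'}$, let $w$ solve the linearized equation with the prescribed end values. This defines a tridiagonal form $Q_{\rm mid}(y)$. Its off-diagonal entries are positive, by the maximum principle and the alternating signs of $\dot r(s_i)$. Constants in this step may depend on $\gamma$.

Here the action stays in a compact subset of $0<I<I_*$. With $\tau=\epsilon s$, the map from one node to the next is smooth and has the form
$$\tau\mapsto\tau+\epsilon T+O(\epsilon^2),\qquad I\mapsto I+O(\epsilon^2),$$
with remainders estimated in $C^1$. The first-order change of $I$ vanishes, as in Lemma 2.

A solution $w$ of the linearized equation on the whole middle interval displaces the nodes by $\delta\tau_i=-\epsilon y_i$. Put $\theta_i=\delta\tau_i/T_i$. Then
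$$\theta_{i+1}-\theta_i=\epsilon\,\frac{T_I}{T}\,\delta I_i+O(\epsilon^2)(|\theta_i|+|\delta I_i|),\qquad \delta I_{i+1}-\delta I_i=O(\epsilon^2)(|\theta_i|+|\delta I_i|).$$
Summing over $O(1/\epsilon)$ steps gives, for some $\Theta$ with $c\le\Theta\le C$,
$$\delta I_i=\delta I_m+O(\epsilon)(|\theta_m|+|\delta I_m|),\qquad\theta_{m'}=\theta_m+\Theta\,\delta I_m+O(\epsilon)(|\theta_m|+|\delta I_m|). \tag{14}$$

The solution with $\theta_m=0$ and $\delta I_m>0$ has $\theta_i>0$ for all $m<i\le m'$. By the Sturm theory of Jacobi matrices, $Q_{\rm mid}$ is negative definite on the vectors with $y_m=y_{m'}=0$. For given end values it therefore has a strict maximum. This is attained at a solution of the linearized equation, and equals $[w\dot w]_{s_m}^{s_{m'}}$.

At a node, $\delta E=-\dot r\dot w-\dot\rho\,G^0_\rho\,y$ and $\delta I=-T\delta E-I_\rho\,\dot\rho\,y$. Hence
$$w\dot w=-\frac{\theta\,\delta I}{\epsilon}+\dot\rho\,y^2\Big(\frac{I_\rho}{T}-G_\rho^0\Big).$$
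By Eq. (14), the first term contributes at most
$$-\frac{\Theta\,\delta I_m^2}{\epsilon}+C(\theta_m^2+\delta I_m^2)\le C\epsilon^2y_m^2 .$$

**The sum.** The terms containing $G_\rho^0$ cancel between the middle and the ends. What remains at each junction is $-|\dot\rho|\,I_\rho\,y^2/T$. There $E\asymp\gamma$, so $T\le C\ln(1/\gamma)$ and $I_\rho\ge c$. The coefficients of $y_m^2$ and $y_{m'}^2$ are thus at most
$$\epsilon\Big[-\frac{c}{\ln(1/\gamma)}+C\gamma+o(1)\Big],$$
where $c$ and $C$ do not depend on $\gamma$. This is negative for small $\gamma$. Together with the last term of Eq. (13) and the strictness of the maximum, it shows that $Q(w)<0$ for $y\ne0$.

The test functions of different wells have disjoint supports, so Lemma 3 follows. ∎

### D. Existence and uniqueness

Fix a pattern as in Theorem 1(i). Let $\mathcal K$ be the compact convex set of ordered node positions with $k_j$ points in $W_j$ and $\sigma_j$ in $U_j$. For the associated glued profile, define
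$$F_i=\tfrac12\big[\dot r(s_i+)^2-\dot r(s_i-)^2\big].$$
The jump of $E$ at $s_i$ is $-F_i$. Uniqueness of the cell solutions makes $F$ continuous. By Eq. (10) and the implicit function theorem, $F$ is smooth wherever all cells are nontrivial.

Let $\mathsf D$ be the diagonal matrix with entries $+1$ for well nodes and $-1$ for barrier nodes. Consider
$$\Phi(\mathbf s)=\Pi_{\mathcal K}\big(\mathbf s+\mathsf DF(\mathbf s)\big),$$
where $\Pi_{\mathcal K}$ is the nearest-point projection. Every state with the given pattern is a fixed point. We show that, conversely, every fixed point is a state and is interior to $\mathcal K$.

At a fixed point, the nodes of $W_j$ satisfy $F_i=\nu_i-\nu_{i-1}$ with multipliers $\nu_i\ge0$. Here $\nu_i$ vanishes unless $s_i=s_{i+1}$, where $s_0$ and $s_{k_j+1}$ now denote the ends of $W_j$.

*There are no trivial cells.* Cells outside the groups of well nodes are long, hence nontrivial. At the left end $s_i$ of a maximal run of trivial cells, $F_i<0$, so $\nu_{i-1}>0$. The preceding cell is nontrivial, so $i=1$ and $s_1$ is the left end of $W_j$. Likewise, the run extends to the right end. A trivial cell has length at most $T(0,\rho)(1+o(1))$, the linear half-period. Thus $\epsilon k_j\ge\mathcal N_j(\varrho_j)-o(1)$, a contradiction. It follows that the profile solves Eq. (5) inside every $W_j$.

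*No well node lies at an end of $W_j$.* If $s_1$ is the left end, then $F_1\le0$, so $E$ does not jump down there. In the node-free interval to its left, $E$ rises from an exponentially small value to at least $c\epsilon$. Now (T1) gives too many nodes. The right end is symmetric.

*No barrier node lies at an end of $U_j$.* Suppose it lies at the right end. Then $E$ is exponentially small on both sides, and gains at least $c\epsilon$ from Eq. (6). It must therefore jump down, so $F_i>0$ and $\Phi$ moves the node inward. The left end is symmetric.

All fixed points are thus interior zeros of $F$, that is, states. At such a point, let $h_i$ solve the linearized equation on each cell with $h_i(s_l)=\dot r(s_l)\delta_{il}$. Moving the node $s_l$ changes the profile at the rate $-h_l$, which gives
$$\frac{\partial F_i}{\partial s_l}=Q(h_i,h_l).$$
The $h_i$ are $Q$-orthogonal to the functions vanishing at all nodes, on which $Q>0$. By Lemma 3, the Jacobian $F'$ is therefore nonsingular with exactly $k$ negative eigenvalues. The fixed-point index is
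$$\operatorname{sign}\det(-\mathsf DF')=(-1)^k(-1)^k=+1 .$$
The indices of a self-map of a compact convex set add up to one, so there is exactly one fixed point.

The last claim of Theorem 1(i) follows by the standard crossing argument [16]. On $X$, the form $A+\lambda^2B$ has a positive $(k+1)$th eigenvalue for small $\lambda$, by Lemma 3. For large $\lambda$ it has at least $n$ negative eigenvalues. At least $n-k=\sigma$ eigenvalues thus cross zero, and each crossing is a mode with $\omega=\pm i\lambda$. Theorem 1 is proved. ∎

## IV. BdG analysis

From now on $n$ is fixed, and $\tilde O$ denotes a bound up to powers of $\ell$. The crossing argument gives only a lower bound on the number of imaginary modes. To make it exact, we must show that $N_+=0$.

On either slope of a well, a node at distance more than one from the maximum of $\rho$ raises $E$ to at least $c\epsilon^2$. By Lemma 1, the subsequent gaps on that slope have length $O(\ell)$. All nodes of the well thus lie within $O(\ell)$ of the maximum. Consequently,
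$$p_i=\tilde O(\epsilon),\qquad E=\tilde O(\epsilon^2)\ \text{ and }\ 1-|r|=\tilde O(\epsilon)\ \text{ at the crests}. \tag{15}$$
Each cell is either *short*, of length $O(\ell)$, or *long*, of length at least $c/\epsilon$.

### A. Background modes

For $u\in X$, put $J_u(z)=\int_{-\infty}^z\psi u$. The solution $v$ of $L_-v=u$ obeys $\psi^2(v/\psi)'=-J_u$. Integration by parts away from the nodes $z_i$ gives
$$B(u,\tilde u)=\mathrm{f.p.}\!\int\frac{J_uJ_{\tilde u}}{\psi^2}\,dz . \tag{16}$$
Near a node, $\psi''(z_i)=0$ and $J_u(z)-J_u(z_i)=O(|z-z_i|^{3/2})$. The interval $|z-z_i|<1$ therefore contributes at most $C[u]_i[\tilde u]_i$, where
$$[u]_i=|J_u(z_i)|+\|u\|_{L^2(|z-z_i|<1)} .$$

Outside these intervals,
$$\|J_u/\psi\|\le C\epsilon^{-1}\|u\| . \tag{17}$$
In the bulk this follows from $|J_u|\le\|\psi\|\|u\|\le C\epsilon^{-1/2}\|u\|$. To the right of the bulk, write $J_u=-\int_z^\infty\psi u$. The kernel $|\psi(z')/\psi(z)|$ is bounded for $z'>z$ and decays exponentially once $z'-z>C/\epsilon$, so Young's inequality applies. The left side is the same.

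Let $Y\subset X$ consist of the functions vanishing at all nodes. We claim that
$$\|y\|^2\le C\epsilon^{-2/3}A(y),\qquad y\in Y. \tag{18}$$
The exponent is the familiar one of the Thomas-Fermi edge layer [17]. The bulk part was proved after Eq. (10).

Near an edge, let $d$ be the signed $z$-distance to it, positive inside. Put $L=C_1\epsilon^{-1/3}$ with $C_1$ large. For $d\ge L$, a cosine subsolution on an interval of length $d$ gives $\rho\ge c\epsilon d$. Since $|r|\ge1/2$ there, Eq. (10) yields
$$\int_{d\ge L}\epsilon d\,y^2\,dz\le CA(y).$$
For $|d|\le L$, monotonicity of $\psi_0$ gives
$$|y(z)|\le C|y(z')|+C\Big|\int_{z'}^z|\psi\,(y/\psi)'|\,\Big|$$
for any $z'$ with $L\le d(z')\le2L$. Averaging over $z'$ gives $\int_{|d|\le L}y^2\le C\epsilon^{-2/3}A(y)$. Finally,
$$\int(V-\mu)_+y^2\le A(y)+\int(\mu-V)_+y^2\le CA(y),$$
and $V-\mu\ge c\epsilon^{2/3}$ for $d\le-L$. This proves Eq. (18).

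Combining Eqs. (16)–(18), we obtain
$$-C\epsilon^{-5/3}A(y)\le B(y)\le C\epsilon^{-8/3}A(y),\qquad y\in Y. \tag{19}$$

### B. Soliton modes

Let $H_i=w_i+y_i$, where $y_i$ is supported on the short cells adjacent to $s_i$, vanishes at the nodes, and minimizes $Q(H_i)$. By Eqs. (11) and (15), $\|y_i\|_{H^1}=\tilde O(\epsilon)$. For $y$ vanishing at all nodes, the short cells no longer contribute to $Q(H_i,y)$, and so
$$|Q(H_i,y)|\le\tilde O(\epsilon^2)\,Q(y)^{1/2}.$$

Using $\psi\psi_0H_i\,dz=\rho^2rH_i\,ds$ and Eq. (15), we find
$$\int_{-\infty}^z\psi\psi_0H_i\,dz'=\tfrac12\rho_i^2(r^2-1)\mathbf 1_{\Lambda_i}+\tilde O(\epsilon). \tag{20}$$
In particular, $\beta_i=\langle\psi,\psi_0H_i\rangle=\tilde O(\epsilon)$. Define
$$u_i=\psi_0H_i-\beta_i\,\psi/\|\psi\|^2 .$$
The $u_i$ span a space $S$ with $X=S\oplus Y$.

Let $u_S=\sum\alpha_iu_i$ with $|\alpha|=1$, and let $y\in Y$. Since $A(\psi)\asymp\|\psi\|^2\asymp1/\epsilon$,
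$$A(u_S)=Q\Big(\sum\alpha_iH_i\Big)+\tilde O(\epsilon^{5/2})=\tilde O(\epsilon^2),\qquad|A(u_S,y)|\le\tilde O(\epsilon^{3/2})A(y)^{1/2}. \tag{21}$$
The corrections $y_i$ only lower $Q$. Hence $A\le-c\epsilon^2|\alpha|^2$ on the span of the $u_i$ belonging to well nodes. With Lemma 3, this shows that $A$ is nondegenerate on $X$, with $\operatorname{ind}A=k$.

Off the support of $H_i$, the function $J_{u_i}$ comes only from the term $\beta_i\psi/\|\psi\|^2$. As in Eq. (17), $J_{u_i}/\psi$ has norm $\tilde O(\epsilon^{1/2})$ there, outside the intervals around the nodes. Equations (16), (18) and (20) now give
$$B(u_i,u_l)=-\tfrac14\rho_i^4\mathcal M\,\delta_{il}+o(1),\qquad|B(u_S,y)|\le\tilde O(\epsilon^{-1/2})\|y\|\le\tilde O(\epsilon^{-5/6})A(y)^{1/2}. \tag{22}$$

It remains to check that $\mathcal M>0$, which is the familiar condition that the soliton mass be negative [15,18]. The frozen equation gives
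$$P:=-R^2\frac{d}{ds}\frac{\dot R}{R}=2G+Rg=\int_{R^2}^1\rho^3\nu f'(\rho\nu)\,d\nu .$$
By Eq. (2) the integrand is nondecreasing, so $1-R^2\le P/P_0$, where $P_0$ is the value at $R=0$. Integrating by parts,
$$-\mathcal M\le\frac1{P_0}\,\mathrm{f.p.}\!\int\frac{(1-R^2)P}{R^2}\,ds=-\frac2{P_0}\int\dot R^2ds<0 .$$

### C. Imaginary and anomalous modes

Let $u=u_S+y$ be a real eigenvector with $\omega=i\lambda$, so that $A(u,\cdot)=-\lambda^2B(u,\cdot)$. We claim that $B(u)<0$.

Suppose instead that $B(u)\ge0$, so that $A(u)\le0$. Then $u_S\neq0$, and we normalize $|\alpha|=1$. Equation (21) gives $A(y)=\tilde O(\epsilon^2)$, and Eq. (22) then gives $B(u_S,y)=\tilde O(\epsilon^{1/6})$. Therefore
$$B(u,y)=B(u)-B(u_S)-B(u_S,y)\ge c . \tag{23}$$
Testing the eigenvalue equation with $y$ gives $A(u,y)<0$. Thus $A(y)\le|A(u_S,y)|$, and Eq. (21) improves the bound to $A(y)=\tilde O(\epsilon^3)$. By Eq. (19), $B(y)\le\tilde O(\epsilon^{1/3})$. Hence
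$$B(u,y)=B(y)+B(u_S,y)\le o(1),$$
which contradicts Eq. (23).

So $B$ is negative definite on every eigenspace with $\omega^2<0$. These eigenvalues are then semisimple, and $N_+=0$. Equation (3) yields
$$N_a+N_c=k,\qquad N_-=n-k=\sigma .$$

To locate the imaginary modes, note that every eigenvalue of $A+\lambda^2B$ that crosses zero does so downward as $\lambda$ increases. The index of this form is therefore $k$ plus the number of growth rates below $\lambda$.

Take $\lambda=\epsilon\Gamma$ with $\Gamma$ fixed. By Eq. (19), the form is at least $A/2$ on $Y$. By Eqs. (21) and (22), eliminating $Y$ changes its restriction to $S$ by $\tilde O(\epsilon^{7/3})$. On $S$, the block of well nodes is at most $-c\epsilon^2$. Up to $o(\epsilon^2)$, each barrier node is decoupled and has the diagonal entry
$$\epsilon^2\Big[\frac{\rho^2|V''(b_j)|}{f'(\rho)}\int G_\rho(\rho,R)\,ds-\frac{\Gamma^2\rho^4\mathcal M}{4}\Big].$$
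This entry changes sign at $\Gamma=\Gamma_j$, which gives Eq. (8). Theorem 2 is proved. ∎

## V. Conclusions

In a slowly varying multi-well trap, a dark soliton state below capacity is determined by how many solitons occupy each well and each barrier. A symmetric double well has $2n+1$ states with $n$ nodes, for all $n$ up to $(\mathcal C_1-\eta)/\epsilon$. By uniqueness, the one with $k_1=k_2$ has definite parity, and the other $2n$ form mirror pairs. For $n=1$ and $n=2$, these are the three and five states computed in Ref. [6], mirror images included. For fixed $n$, the mode-counting rule proposed there holds exactly, with complex quartets counted among the anomalous modes.

Summing over patterns in Theorem 1(i), the total number of states at a given $\mu$ is at least
$$\Big(2^{M-1}\prod_{j=1}^M\mathcal C_j-o(1)\Big)\,\epsilon^{-M}.$$
The linear problem, by contrast, has only $O(1/\epsilon)$ levels below $\mu$.

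Several questions remain open. We have not counted the states whose trains overflow a barrier, and we have not treated barriers higher than $\mu$. The threshold in $\epsilon$ is not explicit. For macroscopic $n$, we have proved only the lower bound $\sigma$ on the number of imaginary pairs. Finally, Theorem 2 does not decide whether a given well soliton produces a real anomalous mode or an oscillatory instability.
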